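\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[body={15cm,23cm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\g}{\nabla}

\title[Multiscale Homogenization by Plane Waves and Duality]
{Multiscale Homogenization of Convex Functionals by Plane Waves and Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
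\noindent{\bf Abstract.}
We give a short proof of Barchiesi's theorem on the $\Gamma$-limit of
\[
u\mapsto\int_\Om f\Bigl(x,\frac{x}{\rho_1(\e)},\ldots,\frac{x}{\rho_n(\e)},\g u(x)\Bigr)dx,
\]
where the scales are separated and $f$ is periodic in the oscillating variables, convex in the gradient, and possibly discontinuous. The hypotheses are unchanged. Plane waves give an upper and a lower bound, and a single subgradient shows that both equal the cell formula. Neither Young measures nor multiscale compactness theorems are used.
\end{minipage}
\end{center}

\bigskip
\tableofcontents

\section{Introduction}

\noindent
The energy of a composite with periodic structure on $n$ microscopic scales is modelled by
\begin{equation}\label{energy}
F_\e(u)=\int_\Om f\Bigl(x,\langle\frac{x}{\rho_1(\e)}\rangle,\ldots,\langle\frac{x}{\rho_n(\e)}\rangle,\g u(x)\Bigr)dx,
\qquad u\in W^{1,p}(\Om,\R^m),
\end{equation}
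and its effective behaviour is described by the $\Gamma$-limit of $F_\e$. Here $\Om\subseteq\R^d$ is any bounded open set and $\langle\cdot\rangle$ is the fractional part, with values in $\square:=[0,1)^d$. The scales are positive and satisfy
\begin{equation}\label{scales}
\rho_k(\e)\to0\quad(k\leq n),\qquad \rho_{k+1}(\e)/\rho_k(\e)\to0\quad(k<n)\qquad\text{as }\e\to0^+.
\end{equation}
We write $y=(y^1,\ldots,y^n)\in\square^n$, and $\M$ for the real $m\times d$ matrices. Barchiesi \cite[Theorem 5.3]{Bar} computed the $\Gamma$-limit when $f:\Om\times\square^n\times\M\to[0,+\infty)$ has three properties.

\begin{ass}\label{a1}
Each function $f(x,y,\cdot)$ is convex.
\end{ass}
\begin{ass}\label{a2}
There are $p\in(1,+\infty)$ and $c_1,c_2>0$ such that, everywhere,
\[
c_1|z|^p\leq f(x,y,z)\leq c_2(1+|z|^p).
\]
\end{ass}
\begin{ass}\label{a3}
For each $\delta>0$, the restriction of $f$ to $K\times\M$ is continuous for some $\delta$-box $K$. By a \emph{$\delta$-box} we mean a product $X\times Y^n$, where $X\subseteq\Om$ and $Y\subseteq\square$ are compact, $|\Om\setminus X|\leq\delta$ and $|\square\setminus Y|\leq\delta$.
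\end{ass}

The last condition, called \emph{admissibility}, allows mixtures described by an arbitrary measurable subset of $\square$ at each scale. It cannot be replaced by Borel measurability \cite[Examples 5.10 and 5.11]{Bar}. Our aim is a simpler proof of this theorem, which is restated as Theorem \ref{main}.

Before \cite{Bar}, Braides and Lukkassen \cite{BL} had treated integrands uniformly continuous in the slower variables. Fonseca and Zappale \cite{FZ} had treated continuous ones by the multiscale convergence of Allaire and Briane \cite{AB}. Later work covers nonconvex integrands \cite{BB} and Orlicz growth \cite{FNZ}, under more continuity than Assumption \ref{a3}. For one microscale there is also a proof by unfolding \cite{CDD}.

The proof in \cite{Bar} builds multiscale Young measures and extends their lower semicontinuity property to admissible integrands. It then invokes the theorem of \cite{AB} on the structure of multiscale limits of gradients, for which Balder \cite{Bal} found a simpler proof. The upper bound requires smoothing $u$, and a lemma that exchanges infimum and integral by partitions of unity.

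We replace these steps by two observations. First, a Fourier mode in $y$, evaluated at $y^k=x/\rho_k(\e)$, is a plane wave whose limiting direction is its last nonzero frequency. If its amplitude is parallel to that direction, the wave is almost a gradient, and this gives an upper bound. If the amplitude is orthogonal, the wave almost annihilates gradients, and Fenchel's inequality gives a lower bound. Second, the two bounds are the values of dual convex problems on $\Om\times\square^n$. One subgradient shows that they agree, and the cell formula is squeezed between them. All scales are handled at once, and no multiscale limit is ever extracted.

Each tool has precedents. Duality between potential and solenoidal fields is classical in homogenization, see Zhikov \cite{Zh} and \cite{JKO}; for Fenchel's inequality with oscillating test fields see also \cite{BF}. Lemma \ref{waves}(iii) is an elementary div-curl argument in the style of Murat and Tartar \cite{Mur}, and the use of $\operatorname{curl}\g u=0$ with several scales is Balder's idea \cite{Bal}. Fourier methods for two-scale and multiscale limits appear in \cite{Ngu,Vis,Wel}. Lemma \ref{mean} is a special case of \cite[Theorem 4.6]{Bar}. We reprove it by the extension argument of Valadier \cite{Val} and Barchiesi, with a union bound in place of their averaging lemma for product sets. What we add is the way these tools are combined. Beyond basic real analysis, the proof uses only Fej\'er's theorem and the existence of subgradients, both stated where needed.

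Section 2 treats plane waves and Section 3 deals with the discontinuities of $f$. The theorem is proved in Section 4. Section 5, which is not needed for it, recovers the iterated formula of \cite{Bar}.

\section{Plane waves}

\noindent
The following notation is used throughout.
\begin{itemize}
\item $Q:=\Om\times\square^n$ and $q:=p/(p-1)$. The dot product of vectors or matrices is bilinear, also for complex entries.
\item $\e_h\to0^+$ is an arbitrary sequence, and $v_h(x):=(\langle x/\rho_1(\e_h)\rangle,\ldots,\langle x/\rho_n(\e_h)\rangle)$. For a function $g$ on $Q$ we set $g^h(x):=g(x,v_h(x))$.
\item $\Phi:=\prod_{k=1}^n\Phi_k$, where $\Phi_k:=L^p(\square^{k-1},W^{1,p}_{per}(\square,\R^m))$. For $\phi\in\Phi$ we set
\[
D\phi(y):=\sum_{k=1}^n\g_{y^k}\phi_k(y^1,\ldots,y^k).
\]
\item $e_\xi(y):=\exp(2\pi i\sum_k\xi^k\cdot y^k)$ for $\xi=(\xi^1,\ldots,\xi^n)\in(\Z^d)^n$. If $\xi\neq0$, then $k(\xi)$ is the largest $k$ with $\xi^k\neq0$, and $\xi^\sharp:=\xi^{k(\xi)}$.
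\end{itemize}

\begin{defi}
The space $\Pot$ of \emph{potential fields} consists of the finite sums
\[
W(x,y)=\operatorname{Re}\sum_{\xi\neq0}\bigl(a_\xi(x)\otimes\xi^\sharp\bigr)e_\xi(y),\qquad a_\xi\in C_c^\infty(\Om,\CC^m).
\]
The space $\Sol$ of \emph{solenoidal fields} consists of the $\M$-valued finite sums
\[
\tau(x,y)=\sum_\xi B_\xi(x)e_\xi(y),\qquad B_\xi\in L^q(\Om,\CC^{m\times d}),\qquad B_\xi\,\xi^\sharp=0\ \text{ for }\xi\neq0.
\]
\end{defi}

For $W\in\Pot$ and fixed $x$, the choice $\phi_k:=\operatorname{Re}\sum_{k(\xi)=k}a_\xi(x)e_\xi/(2\pi i)$ shows that
\begin{equation}\label{competitor}
W(x,\cdot)=D\phi\quad\text{for some }\phi\in\Phi.
\end{equation}
The separation of scales enters only through the next lemma.

\begin{lem}\label{waves}
\leavevmode
\begin{itemize}
\item[(i)] If $\xi\neq0$, then $e_\xi^h\rightharpoonup0$ weakly* in $L^\infty(\Om)$.
\item[(ii)] If $W\in\Pot$, there are $w_h\in C_c^\infty(\Om,\R^m)$ with $w_h\to0$ and $\g w_h-W^h\to0$ uniformly.
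\item[(iii)] If $\tau\in\Sol$ and $u_h\rightharpoonup u$ weakly in $W^{1,p}(\Om,\R^m)$, then
\[
\int_\Om\tau^h\cdot\g u_h\,dx\to\int_Q\tau\cdot\g u\,dx\,dy.
\]
\end{itemize}
\end{lem}

\begin{proof}
Working row by row, we may take $m=1$. Fix $\xi\neq0$ and write $k=k(\xi)$, $\eta=\xi^\sharp$ and $\rho_j=\rho_j(\e_h)$. Then $e_\xi^h(x)=\exp(2\pi i\sum_{j\leq k}\xi^j\cdot x/\rho_j)$. For $a\in C_c^\infty(\Om,\CC)$ set
\[
w_h:=\frac{\rho_k}{2\pi i}\,a\,e_\xi^h,\qquad\text{so that}\qquad
\g w_h=\Bigl(a\eta+a\sum_{j<k}\frac{\rho_k}{\rho_j}\xi^j+\frac{\rho_k}{2\pi i}\g a\Bigr)e_\xi^h.
\]
By \eqref{scales},
\begin{equation}\label{key}
w_h\to0\quad\text{and}\quad\g w_h-a\,\eta\,e_\xi^h\to0\quad\text{uniformly.}
\end{equation}
Summing over $\xi$ and taking real parts gives (ii). Since $\int_\Om\g w_h\,dx=0$ and $\eta\neq0$, we also get $\int_\Om a\,e_\xi^h\,dx\to0$. This gives (i), because $C_c^\infty$ is dense in $L^1$.

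In (iii), the term $\int_\Om B_0\cdot\g u_h\,dx$ converges to the right-hand side, so we must show that each term with $\xi\neq0$ tends to zero. Integration by parts gives $\int_\Om(\partial_jw_h\,\partial_lu_h-\partial_lw_h\,\partial_ju_h)\,dx=0$ for $1\leq j,l\leq d$. As $\g u_h$ is bounded in $L^p$, \eqref{key} implies
\[
\int_\Om a\,e_\xi^h\,(\eta_j\,\partial_lu_h-\eta_l\,\partial_ju_h)\,dx\to0,
\]
first for $a\in C_c^\infty(\Om,\CC)$ and then, by density, for all $a\in L^q(\Om,\CC)$. Take $a=\eta_j(B_\xi)_l$ and sum over $j$ and $l$. Since $B_\xi\cdot\eta=0$, the result is $|\eta|^2\int_\Om e_\xi^h\,B_\xi\cdot\g u_h\,dx\to0$.
\end{proof}

We recall Fej\'er's theorem \cite[Chapter 3]{Gra}. Let $\kappa_N(\xi):=\prod_{k,j}(1-|\xi^k_j|/N)_+$. If $g\in L^q(\square^n)$ has Fourier coefficients $\hat g(\xi)$, then the means $\sum_\xi\kappa_N(\xi)\hat g(\xi)e_\xi$ converge to $g$ in $L^q(\square^n)$ as $N\to\infty$. Their norms are at most that of $g$, and they are real if $g$ is.

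\begin{lem}\label{orth}
Let $\sigma\in L^q(Q,\M)$ satisfy $\int_Q\sigma\cdot W\,dx\,dy=0$ for all $W\in\Pot$. Then $\sigma$ lies in the $L^q$-closure of $\Sol$ and, for a.e.\ $x\in\Om$,
\begin{equation}\label{perp}
\int_{\square^n}\sigma(x,y)\cdot D\phi(y)\,dy=0\qquad\text{for all }\phi\in\Phi.
\end{equation}
\end{lem}

\begin{proof}
The coefficients $B_\xi(x):=\int_{\square^n}\sigma(x,y)e_{-\xi}(y)\,dy$ belong to $L^q(\Om,\CC^{m\times d})$. For $\xi\neq0$ and $a\in C_c^\infty(\Om,\CC^m)$, the real and imaginary parts of $(a\otimes\xi^\sharp)e_{-\xi}$ lie in $\Pot$. Hence $\int_\Om a\cdot B_\xi\xi^\sharp\,dx=0$, and so $B_\xi\xi^\sharp=0$ a.e. Thus the Fej\'er means $\tau_N:=\sum_\xi\kappa_N(\xi)B_\xi e_\xi$ lie in $\Sol$. They converge to $\sigma$ in $L^q(\square^n)$ for a.e.\ $x$, and in $L^q(Q)$ by dominated convergence.

For \eqref{perp} it now suffices to check that $\int_{\square^n}e_\xi\,B_\xi(x)\cdot\g_{y^k}\phi_k\,dy=0$ for all $\xi$ and $k$. If $\xi^j\neq0$ for some $j>k$, integrate first in $y^j$, on which $\phi_k$ does not depend. Otherwise $\xi^k$ is $0$ or $\xi^\sharp$, and integration by parts in $y^k$ produces the factor $B_\xi(x)\xi^k=0$.
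\end{proof}

\section{Continuity results}

\begin{defi}
We call $g:Q\to\R$ \emph{admissible} if, for each $\delta>0$, its restriction to some $\delta$-box is continuous.
\end{defi}

Choose $R$ such that $\Om\subseteq(-R,R)^d$ and $\rho_k(\e_h)\leq R$ for all $k,h$. For $\rho\leq R$, the cubes $\rho(j+\square)$, $j\in\Z^d$, that meet $\Om$ have total volume at most $(4R)^d$. In each of them, the points with $\langle x/\rho\rangle\notin Y$ fill the fraction $|\square\setminus Y|$. Summing over the $n$ scales, we find that every $\delta$-box $K$ satisfies
\begin{equation}\label{union}
\bigl|\{x\in\Om:(x,v_h(x))\notin K\}\bigr|\leq C\delta\qquad\text{and}\qquad|Q\setminus K|\leq C\delta,
\end{equation}
with $C:=1+n(4R)^d$.

If $g$ is admissible, then $g$ and $g^h$ are Borel outside sets of arbitrarily small measure, hence measurable. In particular $f(x,y,z)$ and $f(x,v_h(x),z)$ are Carath\'eodory integrands: they are measurable for fixed $z$ and, being convex, continuous in $z$. By Fubini's theorem for rational $z$, so is $f(x,\cdot,\cdot)$ for a.e.\ $x$.

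\begin{lem}\label{mean}
If $g$ is admissible and $|g(x,y)|\leq\alpha(x)$ with $\alpha\in L^1(\Om)$, then
\[
\int_\Om g^h\,dx\to\int_Qg\,dx\,dy.
\]
\end{lem}

\begin{proof}
Let $T:=\R^d/\Z^d$. By Lemma \ref{waves}(i), the convergence holds for $a(x)e_\xi(y)$ with $a\in C(\overline\Om)$. By the Stone--Weierstrass theorem, it holds for every continuous function on $\overline\Om\times T^n$.

Truncating $g$ at $\pm M$ changes each integral by at most $\int_\Om(\alpha-M)_+\,dx$, so we may assume $|g|\leq M$. Let $K$ be a $\delta$-box on which $g$ is continuous. Being compact, $K$ embeds in $\overline\Om\times T^n$ as a closed set. Tietze's theorem extends $g|_K$ to a continuous function $g_0$ on that space, with $|g_0|\leq M$. By \eqref{union}, replacing $g$ by $g_0$ changes each integral by at most $2MC\delta$, and $\delta$ is arbitrary.
\end{proof}

We apply this to $f$ and to its conjugate $f^*(x,y,s):=\sup_{z\in\M}\{s\cdot z-f(x,y,z)\}$. Assumption \ref{a2} and Young's inequality give, for some $c_3>0$,
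\[
-c_2\leq f^*(x,y,s)\leq c_3|s|^q.
\]
Since $f^*$ is convex in $s$ and the supremum can be taken over rational $z$, it is a Carath\'eodory integrand. By dominated convergence,
\begin{equation}\label{cont}
\tau\mapsto\int_Qf^*(x,y,\tau)\,dx\,dy\quad\text{is continuous on }L^q(Q,\M).
\end{equation}
For $|s|\leq r$, the supremum can also be restricted to the compact set $\{z:r|z|-c_1|z|^p\geq-c_2\}$. Hence $f^*$ is continuous on $K\times\M$ whenever $f$ is.

\begin{lem}\label{fields}
For $\zeta\in L^p(\Om,\M)$, $W\in\Pot$ and $\tau\in\Sol$,
\begin{align*}
\int_\Om f(x,v_h,\zeta+W^h)\,dx&\to\int_Qf(x,y,\zeta+W)\,dx\,dy,\\
\int_\Om f^*(x,v_h,\tau^h)\,dx&\to\int_Qf^*(x,y,\tau)\,dx\,dy.
\end{align*}
\end{lem}

\begin{proof}
Take a $\delta$-box $X\times Y^n$ as in Assumption \ref{a3}. By Lusin's theorem, $\zeta$ and the finitely many coefficients $B_\xi$ of $\tau$ are continuous on a compact set $X'\subseteq X$ with $|\Om\setminus X'|\leq2\delta$. So the two integrands on the right are admissible. Their moduli are bounded by $c_2+c_2(|\zeta|+\|W\|_\infty)^p$ and $c_2+c_3(\sum_\xi|B_\xi|)^q$, which lie in $L^1(\Om)$. Lemma \ref{mean} applies.
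\end{proof}

\section{Gamma-convergence}

\noindent
Extend $F_\e$ to $L^p(\Om,\R^m)$ by the value $+\infty$ outside $W^{1,p}(\Om,\R^m)$.

\begin{defi}
The family $F_\e$ \emph{$\Gamma(L^p)$-converges} to $F$ if, for all $u$ and all sequences $\e_h\to0^+$,
\begin{equation}\label{gamma}
\inf_{u_h\to u}\,\limsup_{h\to\infty}F_{\e_h}(u_h)\leq F(u)\leq\inf_{u_h\to u}\,\liminf_{h\to\infty}F_{\e_h}(u_h),
\end{equation}
where $u_h\to u$ means strong convergence in $L^p(\Om,\R^m)$.
\end{defi}

\begin{teo}[Barchiesi]\label{main}
Under \eqref{scales} and Assumptions \ref{a1}--\ref{a3}, $F_\e$ $\Gamma(L^p)$-converges to
\[
F_{hom}(u):=
\begin{cases}
\displaystyle\int_\Om f_{hom}(x,\g u(x))\,dx&\text{if }u\in W^{1,p}(\Om,\R^m),\\[6pt]
+\infty&\text{otherwise,}
\end{cases}
\]
where, for a.e.\ $x\in\Om$ and all $z\in\M$,
\[
f_{hom}(x,z):=\inf_{\phi\in\Phi}\int_{\square^n}f\Bigl(x,y,z+\sum_{k=1}^n\g_{y^k}\phi_k(y^1,\ldots,y^k)\Bigr)dy.
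\]
\end{teo}

The proof consists of three lemmas on the following quantities, defined for $\zeta\in L^p(\Om,\M)$:
\[
E^-(\zeta):=\sup_{\tau\in\Sol}\int_Q\bigl[\tau\cdot\zeta-f^*(x,y,\tau)\bigr]dx\,dy,\qquad
E^+(\zeta):=\inf_{W\in\Pot}\int_Qf(x,y,\zeta+W)\,dx\,dy.
\]

\begin{lem}\label{lower}
If $u_h\rightharpoonup u$ weakly in $W^{1,p}(\Om,\R^m)$, then $\liminf_hF_{\e_h}(u_h)\geq E^-(\g u)$.
\end{lem}

\begin{proof}
For $\tau\in\Sol$, the definition of $f^*$ gives
\[
F_{\e_h}(u_h)\geq\int_\Om\tau^h\cdot\g u_h\,dx-\int_\Om f^*(x,v_h,\tau^h)\,dx.
\]
Pass to the limit by Lemmas \ref{waves}(iii) and \ref{fields}, and take the supremum over $\tau$.
\end{proof}

\begin{lem}\label{upper}
If $u\in W^{1,p}(\Om,\R^m)$, then $\inf_{u_h\to u}\limsup_hF_{\e_h}(u_h)\leq E^+(\g u)$.
\end{lem}

\begin{proof}
For $z,r\in\M$ and $t\in(0,1]$ with $|r|\leq t$, convexity and Assumption \ref{a2} give, omitting $(x,y)$,
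\[
f(z+r)\leq(1-t)f(z)+t\,f(z+r/t)\leq f(z)+t\,c_2\bigl(1+(1+|z|)^p\bigr).
\]
Given $W\in\Pot$, take $w_h$ from Lemma \ref{waves}(ii), so that $u+w_h\to u$. Apply the inequality with $z=\g u+W^h$, which is bounded in $L^p$, and $r=\g w_h-W^h$, which tends to zero uniformly. We get
\[
F_{\e_h}(u+w_h)\leq\int_\Om f(x,v_h,\g u+W^h)\,dx+o(1).
\]
Pass to the limit by Lemma \ref{fields}, and take the infimum over $W$.
\end{proof}

For the third lemma we use a standard consequence of the Hahn--Banach theorem \cite[Chapter I]{ET}. If a real convex function $G$ on a Banach space is bounded on bounded sets, then it has a subgradient at each point $\zeta$: a continuous linear form $\ell$ with $G(Z)\geq G(\zeta)+\ell(Z-\zeta)$ for all $Z$.

\begin{lem}\label{dual}
For $\zeta\in L^p(\Om,\M)$, the function $f_{hom}(\cdot,\zeta(\cdot))$ is measurable and
\[
E^+(\zeta)=\int_\Om f_{hom}(x,\zeta(x))\,dx\leq E^-(\zeta).
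\]
\end{lem}

\begin{proof}
On $L^p(Q,\M)$ define $G(Z):=\inf_{W\in\Pot}\int_Qf(x,y,Z+W)\,dx\,dy$. This function is convex because $\Pot$ is a linear space, and $0\leq G(Z)\leq c_2(|\Om|+\|Z\|_p^p)$. Let $\sigma\in L^q(Q,\M)$ be a subgradient at $\zeta$. For all $Z$,
\begin{equation}\label{sub}
\int_Qf(x,y,Z)\,dx\,dy\geq G(Z)\geq E^+(\zeta)+\int_Q\sigma\cdot(Z-\zeta)\,dx\,dy.
\end{equation}
If $W\in\Pot$, then $G(\zeta\pm W)=E^+(\zeta)$, and so $\int_Q\sigma\cdot W\,dx\,dy=0$. Thus Lemma \ref{orth} applies to $\sigma$.

Next we optimize over $Z$, which is a simple case of Rockafellar's conjugacy formula \cite{Roc}. Let $z_1=0,z_2,\ldots$ be dense in $\M$. In \eqref{sub}, let $Z(x,y)$ be the first of $z_1,\ldots,z_N$ that maximizes $\sigma(x,y)\cdot z_j-f(x,y,z_j)$ over $j\leq N$. These maxima are at least $-c_2$ and increase to $f^*(x,y,\sigma)$ as $N\to\infty$. By monotone convergence,
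\begin{equation}\label{gap}
E^+(\zeta)\leq\int_\Om\gamma\,dx,\qquad\text{where}\quad
\gamma(x):=\int_{\square^n}\bigl[\sigma\cdot\zeta(x)-f^*(x,y,\sigma)\bigr]dy.
\end{equation}
Since $\sigma$ lies in the closure of $\Sol$, \eqref{cont} gives $\int_\Om\gamma\,dx\leq E^-(\zeta)$.

It remains to identify the cell formula. For $\phi\in\Phi$, integrate the inequality
\[
f(x,y,\zeta+D\phi)\geq\sigma\cdot(\zeta+D\phi)-f^*(x,y,\sigma)
\]
in $y$. By \eqref{perp}, this yields $f_{hom}(x,\zeta(x))\geq\gamma(x)$ for a.e.\ $x$. Let $W_j\in\Pot$ be a minimizing sequence for $E^+(\zeta)$. By \eqref{competitor}, for a.e.\ $x$,
\[
\gamma(x)\leq f_{hom}(x,\zeta(x))\leq\lambda(x):=\inf_j\int_{\square^n}f\bigl(x,y,\zeta(x)+W_j(x,y)\bigr)dy.
\]
The functions $\gamma$ and $\lambda$ are integrable, and $\int_\Om\lambda\,dx\leq E^+(\zeta)\leq\int_\Om\gamma\,dx$ by the choice of $W_j$ and \eqref{gap}. Hence the three functions agree a.e., and their integral is $E^+(\zeta)$.
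\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We check \eqref{gamma} with $F=F_{hom}$. The first inequality is trivial if $u\notin W^{1,p}(\Om,\R^m)$, and otherwise follows from Lemmas \ref{upper} and \ref{dual}.

For the second, let $u_h\to u$ with $\liminf_hF_{\e_h}(u_h)<+\infty$. Pass to a subsequence along which the energies are finite and converge to this lower limit. By Assumption \ref{a2}, $\g u_h$ is bounded in $L^p$. As $p>1$, it follows that $u\in W^{1,p}(\Om,\R^m)$ and $u_h\rightharpoonup u$ weakly in that space. Lemmas \ref{lower} and \ref{dual} give $\lim_hF_{\e_h}(u_h)\geq E^-(\g u)\geq F_{hom}(u)$.
\end{proof}

\section{Iterated homogenization}

\noindent
Lemma \ref{dual} also gives the formula of \cite[Section 6]{Bar}, which removes one scale at a time. Let $n\geq2$, fix $x$ such that $f(x,\cdot,\cdot)$ is a Carath\'eodory integrand, and for a.e.\ $y'=(y^1,\ldots,y^{n-1})$ set
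\[
f^{[n]}(x,y',z):=\inf_{\psi\in W^{1,p}_{per}(\square,\R^m)}\int_\square f\bigl(x,y',y^n,z+\g\psi(y^n)\bigr)dy^n.
\]
The proof of Lemma \ref{dual}, including Lemma \ref{orth}, needs only Assumptions \ref{a1} and \ref{a2} and the Carath\'eodory property. The dimension of $\Om$ plays no role in it. We may therefore apply it with the single cell variable $y^n$, and with $y'\in(0,1)^{d(n-1)}$ in place of $x$. Every potential field then has the form $\g_{y^n}\phi_n$ with $\phi_n\in\Phi_n$. So, for $\zeta\in L^p(\square^{n-1},\M)$,
\[
\inf_{\phi_n\in\Phi_n}\int_{\square^n}f(x,y,\zeta(y')+\g_{y^n}\phi_n)\,dy=\int_{\square^{n-1}}f^{[n]}(x,y',\zeta(y'))\,dy',
\]
where the lemma gives $\leq$ and the definition of $f^{[n]}$ gives $\geq$.

Take $\zeta=z+\sum_{k<n}\g_{y^k}\phi_k$ and minimize over $\phi_1,\ldots,\phi_{n-1}$. This shows that $f_{hom}(x,z)$ is the value of the cell problem for $f^{[n]}$ with $n-1$ scales. The function $f^{[n]}$ is measurable in $y'$, by the lemma with constant $\zeta$. It is convex in $z$ and satisfies the bounds of Assumption \ref{a2}, the lower one by Jensen's inequality. The step can thus be repeated until one scale is left.

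\begin{thebibliography}{99}

\bibitem{AB} G.~Allaire and M.~Briane, \emph{Multiscale convergence and reiterated homogenisation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{126} (1996), 297--342.

\bibitem{BB} J.-F.~Babadjian and M.~Ba\'{\i}a, \emph{Multiscale nonconvex relaxation and application to thin films}, Asymptot. Anal. \textbf{48} (2006), 173--218.

\bibitem{Bal} E.~J.~Balder, \emph{On compactness results for multi-scale convergence}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{129} (1999), 467--476.

\bibitem{Bar} M.~Barchiesi, \emph{Multiscale homogenization of convex functionals with discontinuous integrand}, J. Convex Anal. \textbf{14} (2007), 205--226. Statements are numbered as in arXiv:math/0506409.

\bibitem{BF} G.~Bouchitt\'e and I.~Fragal\`a, \emph{Homogenization of thin structures by two-scale method with respect to measures}, SIAM J. Math. Anal. \textbf{32} (2001), 1198--1226.

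\bibitem{BL} A.~Braides and D.~Lukkassen, \emph{Reiterated homogenization of integral functionals}, Math. Models Methods Appl. Sci. \textbf{10} (2000), 47--71.

\bibitem{CDD} D.~Cioranescu, A.~Damlamian and R.~De~Arcangelis, \emph{Homogenization of nonlinear integrals via the periodic unfolding method}, C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 77--82.

\bibitem{ET} I.~Ekeland and R.~Temam, \emph{Convex Analysis and Variational Problems}, SIAM, Philadelphia, 1999.

\bibitem{FZ} I.~Fonseca and E.~Zappale, \emph{Multiscale relaxation of convex functionals}, J. Convex Anal. \textbf{10} (2003), 325--350.

\bibitem{FNZ} J.~Fotso Tachago, H.~Nnang and E.~Zappale, \emph{Reiterated periodic homogenization of integral functionals with convex and nonstandard growth integrands}, Opuscula Math. \textbf{41} (2021), 113--143.

\bibitem{Gra} L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, New York, 2014.

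\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov and O.~A.~Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, Berlin, 1994.

\bibitem{Mur} F.~Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 489--507.

\bibitem{Ngu} G.~Nguetseng, \emph{A general convergence result for a functional related to the theory of homogenization}, SIAM J. Math. Anal. \textbf{20} (1989), 608--623.

\bibitem{Roc} R.~T.~Rockafellar, \emph{Integrals which are convex functionals}, Pacific J. Math. \textbf{24} (1968), 525--539.

\bibitem{Val} M.~Valadier, \emph{Admissible functions in two-scale convergence}, Portugal. Math. \textbf{54} (1997), 147--164.

\bibitem{Vis} A.~Visintin, \emph{Two-scale convergence of first-order operators}, Z. Anal. Anwend. \textbf{26} (2007), 133--164.

\bibitem{Wel} N.~Wellander, \emph{The two-scale Fourier transform approach to homogenization; periodic homogenization in Fourier space}, Asymptot. Anal. \textbf{62} (2009), 1--40.

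\bibitem{Zh} V.~V.~Zhikov, \emph{Questions of convergence, duality, and averaging for functionals of the calculus of variations}, Math. USSR-Izv. \textbf{23} (1984), 243--276.

\end{thebibliography}

\end{document}
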